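\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\title{Measurable Sensitivity without Minimal Self-Joinings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a rank-one probability-preserving transformation that is lightly mixing, hence measurably sensitive, and does not have minimal self-joinings. In particular, a mildly mixing rank-one transformation need not have minimal self-joinings, which answers a question attributed to Thouvenot. The example shows that the theorem of King and Thouvenot on partially mixing rank-one transformations does not extend to light mixing. It is prime and commutes only with its powers, yet it has infinitely many ergodic self-joinings, other than product measure, that are relatively weakly mixing over a coordinate.
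\end{abstract}

\maketitle

\section{Introduction}

Measurable sensitivity is a form of sensitive dependence on initial conditions that does not depend on a choice of metric. It was introduced by James, Koberda, Lindsey, Silva and Speh \cite{JKLSS}. A transformation is \textbf{measurably sensitive} if, for every isomorphic copy $T$ of it and every metric $d$ whose nonempty open sets have positive measure, there is a $\delta>0$ with the following property: for each ball $B_\varepsilon(x)$ and all large $n$, the points $y\in B_\varepsilon(x)$ with $d(T^nx,T^ny)>\delta$ form a set of positive measure. A probability-preserving transformation is \textbf{lightly mixing} if $\liminf_n\mu(A\cap T^{-n}B)>0$ for all sets $A,B$ of positive measure. Light mixing implies measurable sensitivity, and for weakly mixing transformations the two are equivalent \cite[Propositions 2.2 and 4.4]{JKLSS}. Light mixing is weaker than \textbf{partial mixing}, where the lower limit is at least a fixed positive multiple of $\mu(A)\mu(B)$. It is stronger than \textbf{mild mixing}, which requires $\liminf_n\mu(A\triangle T^{-n}A)>0$ whenever $0<\mu(A)<1$.

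Sensitivity says that nearby orbits separate. One would like to know when it forces distinct orbits to become independent, a property made precise by Rudolph's notion of minimal self-joinings \cite{Ru}. The natural class for this question is that of the rank-one transformations, where mixing conditions have strong structural consequences. King proved that a mildly mixing rank-one transformation is prime and commutes only with its powers \cite{K86}, and that a mixing one has minimal self-joinings \cite{K88}. King and Thouvenot \cite{KT} obtained minimal self-joinings from partial mixing. The same conclusion holds for Chacon's transformation \cite{dJRS}, and more generally for totally ergodic non-rigid constructions with bounded parameters \cite{Ry}; a lightly mixing construction with bounded parameters is studied in \cite{FK}. Whether every mildly mixing rank-one transformation has minimal self-joinings is a question that, as far as we know, is due to Thouvenot and has remained open; see \cite{JRR} and \cite{Ry} for this circle of problems. The closest examples known to us are those of Chaika and Eskin \cite{CE} and of Chaika and Kra \cite{CK}. They have many self-joinings, and the example in \cite{CK} is prime, but they are rigid and so not mildly mixing.

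We show that the answer is negative even under light mixing. In Section~\ref{S:2} we construct a rank-one transformation $T$. In Section~\ref{S:3} we divide its ergodic self-joinings into three kinds. Section~\ref{S:4} shows that every ergodic self-joining that is not carried by the graph of a power of $T$ gives positive measure to every rectangle with sides of positive measure, and deduces that $T$ is lightly mixing. The final section produces infinitely many ergodic self-joinings that are neither product measure nor carried by a graph. The results are collected in Theorem~\ref{T:main}.

The mechanism is as follows. Each column comes with a list of special shifts. Applying one of them shifts the preceding column by a randomly chosen entry of the preceding list, so the shift neither dies out nor spreads. This produces the joinings. One entry of each list is so large that it mixes. It is chosen rarely enough for the joinings to survive, but often enough to give light mixing. The random offsets we use are Ornstein's \cite{Or}, and the study of a joining through relative positions in a column goes back to \cite{Ru} and \cite{K88}. Ergodic joinings were obtained from powers that average earlier powers in \cite{CE} and \cite{CK}.

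All transformations below are invertible and preserve a nonatomic Lebesgue probability space $(X,\mu)$. Intervals such as $[0,h)$ are intervals of integers. Two sequences of probability laws are called \textbf{close} if their total variation distance tends to $0$.

\begin{definition}
A \textbf{self-joining} of an ergodic transformation $T$ is a $T\times T$-invariant probability measure on $X\times X$ with both marginals $\mu$. The \textbf{off-diagonals} are the self-joinings $\Delta_m(A\times B)=\mu(A\cap T^{-m}B)$, $m\in\Z$. We say $T$ has \textbf{minimal self-joinings} if every ergodic self-joining is an off-diagonal or $\mu\times\mu$.
\end{definition}

\begin{definition}
A self-joining $\nu$ is \textbf{positive} if $\nu(A\times B)>0$ whenever $\mu(A)\mu(B)>0$.
\end{definition}

We use two standard facts \cite{Gl}. The self-joinings form a compact metrizable space under convergence on measurable rectangles. Almost every ergodic component of a self-joining is a self-joining, and likewise for joinings of three copies of $T$.

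\begin{proposition}\label{P:atoms}
If $\nu$ is a positive ergodic self-joining, then its conditional measures $\nu_x$ over the first coordinate are almost all nonatomic.
\end{proposition}

\begin{proof}
The function $(x,y)\mapsto\nu_x(\{y\})$ is invariant, hence constant. If the constant is not $0$, there is an $N$ such that almost every $\nu_x$ is carried by $N$ points. Partition $X$ into $N+1$ sets of positive measure. For one of these sets $B$, the set $A=\{x:\nu_x(B)=0\}$ has positive measure. Then $\nu(A\times B)=0$, a contradiction.
\end{proof}

\section{A Rank-One Construction}\label{S:2}

We first group the subcolumns of each stage into boxes. For $l\ge0$ let
\[
n_l=2^{l+4},\qquad b_l=6n_l,\qquad Q_l=[0,n_l)^{n_l},
\]
so that $\sum_{l>k}1/n_l=1/n_k$. The coordinates of a vector $J\in\Z^{n_l}$ are indexed by $t\in[0,n_l)$, and we write $\langle J\rangle=\sum_tJ_tb_l^t$. Looking at the first nonzero coordinate shows that
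\begin{equation}\label{E:unique}
\langle J\rangle=0\ \text{ and }\ \max_t|J_t|<b_l\quad\text{imply}\quad J=0.
\end{equation}
The number $r_l$ of cuts at stage $l$ will be a multiple of $b_l^{n_l}$. A \textbf{corner} is an element $\beta\in[0,r_l)$ whose lowest $n_l$ digits in base $b_l$ are multiples of $n_l$. Each $i\in[0,r_l)$ is uniquely of the form $\beta+\langle v\rangle$ with $\beta$ a corner and $v\in Q_l$. The indices with a given corner form a \textbf{box}. Two indices in one box differ by at most $n_lb_l^{n_l-1}-2$.

The column $C_{l+1}$ has height $h_{l+1}=r_lH_l$, with levels numbered from $0$. It is obtained by cutting $C_l$ into $r_l$ subcolumns of equal width and placing subcolumn $i$ with its bottom at level $iH_l+a_l(i)$. The other levels are spacers. We begin with $h_0=H_0=1$ and $a_0=0$. Once $H_l$ is known, we put
\[
g_{l,t}=b_l^tH_l\quad(0\le t\le n_l),\qquad D_l=g_{l,n_l}/6,\qquad W_{l+1}=n_{l+1}^2\,g_{l,n_l}.
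\]
For $l\ge1$ let $H_l=h_l+2W_l$. Assign to each corner $\beta$ a map $\varphi_\beta:[0,n_l)\to[0,n_{l-1}]$, in such a way that every such map is used equally often. This is possible when $r_l$ is a multiple of $(b_l(n_{l-1}+1))^{n_l}$. Assign to $\beta$ also an integer $z_\beta\in[0,W_l)$, and define
\[
a_l(\beta+\langle v\rangle)=z_\beta+W_l-\sum_tv_t\,g_{l-1,\varphi_\beta(t)}.
\]
Then $0\le a_l<2W_l$, so subcolumn $i$ lies within the levels $[iH_l,(i+1)H_l)$.

For $j\in\Z$ let $I_j$ be the set of $i$ such that $i$ and $i+j$ lie in $[0,r_l)$ and in different boxes. Let $\sigma_j$ be the measure on $\Z$ that has a unit mass at $a_l(i+j)-a_l(i)$ for each $i\in I_j$.

\begin{lemma}\label{L:random}
If $r_l$ is large enough, the $z_\beta$ can be chosen so that, for every $j$, the measure $\sigma_j$ is within $r_l/n_l^2$ in $\ell^1$ of a measure $\tilde\sigma_j$ of mass $|I_j|$ that is a nonnegative combination of uniform distributions on intervals of $W_l$ integers contained in $(-2W_l,2W_l)$.
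\end{lemma}

\begin{proof}
We omit the index $l$. Choose the $z_\beta$ independently and uniformly, and let $\tilde\sigma_j$ be the expectation of $\sigma_j$. For $i\in I_j$, condition on the value of $z$ at the corner of $i$. Then $a(i+j)-a(i)$ is uniform on an interval of $W$ integers, so $\tilde\sigma_j$ has the required form.

There are $r/n^n$ corners, and changing one $z_\beta$ changes $\sigma_j(\{s\})$ by at most $2n^n$. Let $\kappa=1/(4Wn^2)$. By the bounded differences inequality \cite{McD},
\[
\Prob\bigl(|\sigma_j(\{s\})-\tilde\sigma_j(\{s\})|>\kappa r\bigr)\le2\exp(-\kappa^2r/(2n^n)).
\]
Fewer than $8rW$ pairs $(j,s)$ matter, and $W$ does not depend on $r$. So for large $r$ some choice avoids all these events. Summing over $s$ gives the lemma.
\end{proof}

We choose each $r_l$ with the divisibility stated above, large enough for Lemma~\ref{L:random} when $l\ge1$, and large enough that
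\begin{equation}\label{E:small}
h_{l+1}\ge n_{l+1}^2W_{l+1}.
\end{equation}
Since $h_l/H_l\ge1-2/n_l^2$, the total measure is finite, and we normalize it to be $1$. This defines a rank-one, hence ergodic, transformation $T$ of $(X,\mu)$, which is fixed for the rest of the paper. The union $X_l$ of the levels of $C_l$ satisfies $\mu(X_l)\ge1-1/n_l$. The levels separate points, and every measurable set is approximated by unions of levels of $C_l$ as $l\to\infty$.

For $x\in X_l$ let $u_l(x)$ be the number of its level in $C_l$, and let $i_l(x)=\beta_l(x)+\langle v_l(x)\rangle$ be the index of its subcolumn. Write $\varphi_l^x=\varphi_{\beta_l(x)}$. Under the conditional measure $\mu_k=\mu(\,\cdot\mid X_k)$, the variables
\[
u_k,\ \beta_k,\ v_k,\ \beta_{k+1},\ v_{k+1},\ \dots
\]
are independent and uniform. In particular the values $\varphi_l^x(t)$ are independent and uniform on $[0,n_{l-1}]$.

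The \textbf{displacement} of a pair $x,y\in X_l$ is $d_l=d_l(x,y)=u_l(y)-u_l(x)$. Any condition on $d_l$ is understood to include $x,y\in X_l$. If $j=i_l(y)-i_l(x)$, then
\begin{equation}\label{E:two}
|d_{l+1}-jH_l|<H_l.
\end{equation}
Thus $d_{l+1}$ allows at most two values of $j$. If $x$ and $y$ are in the same box at stage $l\ge1$, then $|d_{l+1}|<D_l$, and with $J=v_l(y)-v_l(x)$ we have
\begin{equation}\label{E:step}
d_l=d_{l+1}-\sum_tJ_t\,g_{l,t}+\sum_tJ_t\,g_{l-1,\varphi_l^x(t)}.
\end{equation}
Let $O_l(d)$ be the interval of all $u$ such that $u$ and $u+d$ lie in $[0,h_l)$.

\begin{lemma}\label{L:uniform}
Let $\nu$ be a self-joining.
\begin{enumerate}
\item Given $d_l=d$, the variable $u_l(x)$ is uniform on $O_l(d)$.
\item Suppose $\nu(|d_l|\le3W_l)\to1$. Then the law of $(u_l(x),d_l)$ is close to the product of the uniform law on $[0,h_l)$ with the law of $d_l$. Moreover, for measurable $A$ and $B$,
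\[
\nu(A\times B)=\sum_d\nu(d_l=d)\,\mu(A\cap T^{-d}B)+o(1).
\]
\end{enumerate}
The statements about laws also hold for a joining of three copies of $T$, with the two displacements from the first coordinate in place of $d_l$.
\end{lemma}

\begin{proof}
The map $T\times T$ takes the product of levels $u$ and $u+d$ to the product of levels $u+1$ and $u+d+1$. This gives (1). If $|d|\le3W_l$, then $O_l(d)$ omits $o(h_l)$ levels by \eqref{E:small}, which gives the first part of (2). The same argument applies to three copies.

For the formula, replace $A$ and $B$ by unions of levels of $C_l$, at a cost of $o(1)$. Let $K$ be the number of $u\in O_l(d)$ with level $u$ in $A$ and level $u+d$ in $B$. Uniformly in $|d|\le 3W_l$, both $\nu(A\times B\mid d_l=d)$ and $\mu(A\cap T^{-d}B)$ equal $K/h_l+o(1)$.
\end{proof}

We next turn \eqref{E:step} into a procedure. Call an integer \textbf{regular} at stage $l\ge1$ if it can be written as
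\[
\sum_{t<n_l}J_t\,g_{l,t}+m\qquad\text{with }\max_t|J_t|<n_l\text{ and }|m|\le2W_l.
\]
The pair $(J,m)$ is unique, by \eqref{E:unique} and because $H_l>4W_l$.

Let $M>k\ge1$, $x\in X_k$ and $e\in\Z$. The \textbf{descent} of $(x,e)$ from $C_M$ starts with $e_M=e$ and performs steps $l=M-1,\dots,k$ in turn. Step $l$ \textbf{succeeds} if $e_{l+1}$ is regular at stage $l$, with data $(J,m)$, and $v_l(x)+J\in Q_l$. In that case we set
\[
e_l=m+\sum_tJ_t\,g_{l-1,\varphi_l^x(t)},
\]
and then $|e_l|\le3W_l$. Otherwise the descent stops. The success of step $l$ depends only on $e_{l+1}$ and $v_l(x)$, and not on $\beta_l(x)$.

\begin{lemma}\label{L:descent}
\begin{enumerate}
\item Suppose steps $M-1,\dots,k$ succeed for $(x,e)$ and $u_k(x)+e_k\in[0,h_k)$. Then $T^ex\in X_k$, $u_k(T^ex)=u_k(x)+e_k$, and $\beta_l(T^ex)=\beta_l(x)$ for $k\le l<M$.
\item Suppose that, for $k\le l<M$, the points $x,y\in X_k$ are in the same box at stage $l$ and $|d_l|<D_{l-1}$. Then these steps succeed for $(x,d_M)$, with $e_l=d_l$ and with $J=v_l(y)-v_l(x)$ at step $l$.
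\end{enumerate}
\end{lemma}

\begin{proof}
For (1), consider the level of $C_M$ specified by the position $u_k(x)+e_k$ in $C_k$ and by the indices $\beta_l(x)+\langle v_l(x)+J\rangle$, where $J$ is the vector of step $l$. Repeated use of \eqref{E:step} shows that its number is $u_M(x)+e$. So it contains $T^ex$. For (2), equation \eqref{E:step} expresses $d_{l+1}$ in regular form, with $|m|\le D_{l-1}+W_l\le2W_l$.
\end{proof}

\section{Displacements and Self-Joinings}\label{S:3}

We now show that large displacements mix, and use this to sort the ergodic self-joinings. If $|O_{l+1}(d_{l+1})|<h_{l+1}/n_l$, then $x$ lies in one of fewer than $2h_{l+1}/n_l$ levels at the two ends of $C_{l+1}$. So every self-joining satisfies
\begin{equation}\label{E:overlap}
\nu\bigl(|O_{l+1}(d_{l+1})|<h_{l+1}/n_l\bigr)\le2/n_l.
\end{equation}

\begin{lemma}\label{L:far}
Let $A^l,B^l$ be unions of levels of $C_l$ with $\mu(A\triangle A^l)\to0$ and $\mu(B\triangle B^l)\to0$. Let $K_l(d)$ be the number of $u\in O_{l+1}(d)$ such that level $u$ of $C_{l+1}$ lies in $A^l$ and level $u+d$ lies in $B^l$. Then
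\[
K_l(d)/|O_{l+1}(d)|\longrightarrow\mu(A)\mu(B),
\]
uniformly over $d$ with $|d|\ge D_l$ and $|O_{l+1}(d)|\ge h_{l+1}/n_l$.
\end{lemma}

\begin{proof}
We omit the index $l$ from $h,H,W,r,n,a$, and write $O=O_{l+1}(d)$. Let $\mathcal A,\mathcal B\subset[0,h)$ be the sets of level numbers of $A^l,B^l$ in $C_l$. Put $\psi(e)=|\{u\in\mathcal A:u+e\in\mathcal B\}|$. Then
\[
K_l(d)=\sum_j\ \sum_{i:\ i,\,i+j\in[0,r)}\psi\bigl(d-jH-a(i+j)+a(i)\bigr).
\]
Write $d=j_0H+m$ with $0\le m<H$. Only $j=j_0$ and $j=j_0+1$ contribute. Since $|d|\ge D_l$, for these $j$ the indices $i$ and $i+j$ are always in different boxes, and $|I_j|=|O|/H+O(1)$. By Lemma~\ref{L:random},
\begin{equation}\label{E:count}
K_l(d)=\sum_{j=j_0}^{j_0+1}\ \sum_s\tilde\sigma_j(\{s\})\,\psi(d-jH-s)+O(rh/n^2).
\end{equation}

By the mean ergodic theorem, $W^{-1}\sum_{s<W}1_{B^l}\circ T^s\to\mu(B)$ in $L^1$. As $W=o(h)$, it follows that
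\[
\sum_{p\in\Z}\Bigl|W^{-1}|\mathcal B\cap[p,p+W)|-\mu(B)1_{[0,h)}(p)\Bigr|=o(h).
\]
Hence, uniformly in $e$, the average of $\psi$ over an interval of $W$ integers lying within $2W$ of $e$ is
\[
\mu(B)\,|\{u\in\mathcal A:0\le u+e<h\}|+o(h).
\]
For $e=m$ and $e=m-H$ the two cardinalities add up to $|\mathcal A|+O(W)=(\mu(A)+o(1))h$. So \eqref{E:count} becomes
\[
K_l(d)=(\mu(A)\mu(B)+o(1))|O|+O(h)+O(rh/n^2).
\]
The last two terms are $o(|O|)$, because $|O|\ge rH/n$ and $r/n\to\infty$.
\end{proof}

\begin{lemma}\label{L:rare}
For every self-joining $\nu$ and every $l\ge1$:
\begin{enumerate}
\item the probability that $x,y$ are in different boxes at stage $l$ and $|d_l|<D_{l-1}$ is at most $6/n_l$;
\item the probability that $x,y\in X_{l-1}$, $i_l(x)\ne i_l(y)$ and $i_{l-1}(x)=i_{l-1}(y)$ is at most $14/n_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
We condition on $d_{l+1}=d$ and use Lemma~\ref{L:uniform}(1). By \eqref{E:two}, there are at most two possible values of $j=i_l(y)-i_l(x)$. Each value of $i=i_l(x)$ accounts for at most $h_l$ levels of $C_{l+1}$.

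For (1), we may assume $|O_{l+1}(d)|\ge r_lH_l/n_l$, at a cost of $2/n_l$ by \eqref{E:overlap}. For a given $j$, the event confines $a_l(i+j)-a_l(i)$ to a set of fewer than $2D_{l-1}$ integers. By Lemma~\ref{L:random}, the number of such $i\in I_j$ is at most
\[
2D_{l-1}r_l/W_l+r_l/n_l^2\le2r_l/n_l^2.
\]
The conditional probability is therefore at most $4/n_l$.

The event in (2) implies $|d_l|<h_{l-1}\le D_{l-1}$. By (1), it is enough to bound by $8/n_l$ the part of it where $x$ and $y$ are in the same box at stage $l$. There $|d|<D_l$, so $|O_{l+1}(d)|\ge r_lH_l/2$. By \eqref{E:unique}, each $j\ne0$ determines the vector $J\neq0$ in \eqref{E:step}. Fix $t$ with $J_t\ne0$, and fix the values of $\varphi_l^x$ at all other coordinates. Different values of $\varphi_l^x(t)$ give values of $d_l$ that differ by at least $2h_{l-1}$, so at most one of them gives $|d_l|<h_{l-1}$. Thus at most $r_l/n_{l-1}$ values of $i$ qualify for each $j$. The conditional probability is at most $4/n_{l-1}=8/n_l$.
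\end{proof}

\begin{proposition}\label{P:kinds}
Let $\nu$ be an ergodic self-joining that is neither $\mu\times\mu$ nor an off-diagonal. Then for $\nu$-almost every $(x,y)$ the following holds for all large $l$:
\begin{equation}\label{E:linked}
x,y\text{ are in the same box at stage }l,\quad i_l(x)\ne i_l(y),\quad|d_l|<D_{l-1}.
\end{equation}
\end{proposition}

\begin{proof}
Let $A$ and $B$ be levels of some column, and take $A^l=A$ and $B^l=B$ in Lemma~\ref{L:far}. By \eqref{E:overlap} and the Borel--Cantelli lemma, almost every pair satisfies $|O_{l+1}(d_{l+1})|\ge h_{l+1}/n_l$ for all large $l$. The ratio $K_l(d_{l+1})/|O_{l+1}(d_{l+1})|$ is the average of $1_{A\times B}$ along the orbit of $(x,y)$ over a time interval that contains $0$ and whose length tends to infinity. By the ergodic theorem for $T\times T$ and its inverse, it tends almost surely to $\nu(A\times B)$. If $|d_{l+1}|\ge D_l$ infinitely often with positive probability, Lemma~\ref{L:far} gives $\nu(A\times B)=\mu(A)\mu(B)$ for all such $A,B$, so $\nu=\mu\times\mu$. Hence almost surely $|d_l|<D_{l-1}$ for all large $l$.

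Now apply the Borel--Cantelli lemma to both parts of Lemma~\ref{L:rare}. Almost surely, for all large $l$, the points are in the same box at stage $l$, and $i_l(x)\ne i_l(y)$ implies $i_{l-1}(x)\ne i_{l-1}(y)$. So the indices either differ for all large $l$ or agree for all large $l$. In the second case $d_l$ is eventually equal to a constant $m$, and $y=T^mx$. The graph of $T^m$ is invariant and $\nu\neq\Delta_m$ is ergodic, so this case has probability $0$.
\end{proof}

\section{Positive Joinings and Measurable Sensitivity}\label{S:4}

This section contains the main estimate. The joinings in Proposition~\ref{P:kinds} mix at a given stage only with small probability. Since a measurable set may be approximated by levels arbitrarily slowly, we must show that this rare event is spread evenly over each of the two coordinates.

\begin{proposition}\label{P:positive}
Every ergodic self-joining of $T$ that is not an off-diagonal is positive.
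\end{proposition}

\begin{proof}
We may assume $\nu\ne\mu\times\mu$. Let $\gamma=\mu(A)\mu(B)>0$, and choose $A^l,B^l$ as in Lemma~\ref{L:far}. Put
\[
\delta_k=\mu(A\triangle A^k)+\mu(B\triangle B^k),\qquad
\eta_k=\nu\bigl(\text{\eqref{E:linked} fails for some }l>k\bigr).
\]
Both tend to $0$, the second by Proposition~\ref{P:kinds}. Fix $k$ so large that
\[
2\eta_k+3/n_k<1/5,\qquad 8\sqrt{\delta_k}\le\gamma/8,
\]
and, by Lemma~\ref{L:far} and \eqref{E:small}, so large that
\begin{equation}\label{E:mix}
K_k(d)\ge\tfrac12\gamma\,h_{k+1}\qquad\text{whenever }D_k\le|d|\le3W_{k+1}.
\end{equation}
Let $M\ge k+2$. Below, $o(1)$ refers to $M\to\infty$ with $k$ fixed.

\emph{Step 1: two displacements.}
By Lemma~\ref{L:descent}(2), with $\nu$-probability $1-o(1)$ the integer $d_{M+1}$ is regular at stage $M$, with data $(J,m)$ such that $J\ne0$, and
\[
d_M=m+\sum_tJ_t\,g_{M-1,\varphi_M^x(t)}.
\]
By Lemma~\ref{L:uniform}(2), up to an error $o(1)$ in total variation, the map $\varphi_M^x$ is uniformly distributed and independent of $d_{M+1}$. Single out the least $t$ with $J_t\ne0$. We find that the law of $d_M$ is close to the law of a random integer
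\[
e=R+q\,g_{M-1,\tau},
\]
where $R,q$ are random integers with $0<|q|<n_M$, and $\tau$ is uniform on $[0,n_{M-1}]$ and independent of $(R,q)$.

Let $\tau'$ be a further independent copy of $\tau$, and put $e'=R+q\,g_{M-1,\tau'}$. Let $x$ have law $\mu_{k+1}$ and be independent of $(R,q,\tau,\tau')$. We write $\Prob$ for probability in this experiment. By Lemmas~\ref{L:uniform}(2) and \ref{L:descent}(2), and since $\mu_{k+1}\le2\mu$,
\begin{align}
\Prob\bigl(\text{steps }M-1,\dots,k+1\text{ succeed for }(x,e)\bigr)&\ge1-\eta_k-o(1),\label{E:succeed}\\
\Prob(x\in A,\ T^ex\in B)&\le2\nu(A\times B)+o(1).\label{E:upper}
\end{align}
The same holds for $e'$. We denote the two descents by $e_l$ and $e'_l$.

\emph{Step 2: following the difference.}
Put $\tau_{M-1}=\tau$, and define $\tau_{l-1}=\varphi_l^x(\tau_l)$ as long as $l>k$ and $\tau_l<n_l$. Define $\tau'_l$ from $\tau'$ in the same way. Let $F$ be the event that, for every $l$ with $k<l<M$, step $l$ succeeds in both descents, and $\tau_l,\tau'_l$ are distinct and smaller than $n_l$. If $\tau_{l+1},\tau'_{l+1}$ are distinct and smaller than $n_{l+1}$, then $\tau_l,\tau_l'$ are conditionally independent and uniform on $[0,n_l]$. So \eqref{E:succeed} gives, for large $M$,
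\[
\Prob(F)\ge1-2\eta_k-\sum_{l>k}3/n_l-o(1)\ge3/4.
\]

We claim that on $F$, for $k\le l<M$,
\begin{equation}\label{E:diff}
e_{l+1}-e'_{l+1}=q\,(g_{l,\tau_l}-g_{l,\tau'_l})\qquad\text{and}\qquad|q|<2n_{l+1}.
\end{equation}
This is clear for $l=M-1$. Assume it for some $l>k$, and let $(J,m)$ and $(J',m')$ be the data of $e_{l+1}$ and $e'_{l+1}$. Then $m-m'$ is a multiple of $H_l$ of absolute value at most $4W_l$, so $m=m'$. Let $Y$ be the vector with entry $q$ at $\tau_l$, entry $-q$ at $\tau'_l$, and zeros elsewhere. We have $\langle J-J'-Y\rangle=0$, and the entries of $J-J'-Y$ are smaller than $2n_l+2n_{l+1}=b_l$ in absolute value. By \eqref{E:unique}, $J-J'=Y$. This gives $|q|<2n_l$, and the definition of the descent gives \eqref{E:diff} for $l-1$.

\emph{Step 3: a rare event that mixes.}
The event $F$ does not depend on $\beta_{k+1}(x)$ or on $u_{k+1}(x)$. Hence $F^*=F\cap\{\tau_k=n_k,\ \tau'_k<n_k\}$ satisfies
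\[
\Prob(F^*)=\Prob(F)\,\frac{n_k}{(n_k+1)^2}\ge\frac1{2n_k}.
\]
On $F^*$, equation \eqref{E:diff} gives
\[
|e_{k+1}-e'_{k+1}|\ge g_{k,n_k}-g_{k,n_k-1}\ge2D_k.
\]
So at least one of $e_{k+1},e'_{k+1}$ lies in the range of \eqref{E:mix}.

Let $G$ be the part of $F^*$ on which level $u_{k+1}(x)$ of $C_{k+1}$ lies in $A^k$, and $u_{k+1}(x)+e_{k+1}$ is the number of a level of $C_{k+1}$ lying in $B^k$. Define $G'$ in the same way with $e'_{k+1}$. The variable $u_{k+1}(x)$ is uniform and independent of $F^*$ and the two descents. Therefore
\begin{equation}\label{E:G}
\Prob(G)+\Prob(G')\ge\frac\gamma2\,\Prob(F^*)\ge\frac\gamma{4n_k}.
\end{equation}
By Lemma~\ref{L:descent}(1), on $G$ we have $x\in A^k$ and $T^ex\in B^k$, and the points $x$ and $T^ex$ have the same corners at stages $k+1,\dots,M-1$. The same holds on $G'$ for $T^{e'}x$.

\emph{Step 4: the marginals of the rare event.}
For $x\in X_{k+1}$, let $f(x)$ be the proportion of $\tau\in[0,n_{M-1}]$ for which $\tau_k$ is defined and equals $n_k$. Whether a given $\tau$ has this property depends only on the corners of $x$ at stages $k+1,\dots,M-1$. The integral $\int f^2\,d\mu_{k+1}$ is the probability that $\tau_k=\tau'_k=n_k$. The probability that $\tau_{k+1}=\tau'_{k+1}$ is at most $\sum_{l>k}1/n_l=1/n_k$. Separating this case from the case $\tau_{k+1}\ne\tau'_{k+1}$, we obtain
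\[
\int f^2\,d\mu_{k+1}\le\frac1{n_k}\cdot\frac1{n_k}+\frac1{n_k^2}=\frac2{n_k^2}.
\]
Since $\tau_k=n_k$ on $G$,
\[
\Prob(G,\ x\notin A)\le\int_{A^k\setminus A}f\,d\mu_{k+1}.
\]
For the other coordinate, fix $(R,q,\tau,\tau')$. The map $x\mapsto T^ex$ preserves $\mu$. On $G$ it takes values in $X_{k+1}$ and preserves the corners that decide whether $\tau_k=n_k$. Changing variables and then averaging over $(R,q,\tau,\tau')$ gives
\[
\Prob(G,\ T^ex\notin B)\le\int_{B^k\setminus B}f\,d\mu_{k+1}.
\]
We also have $\tau_k=n_k$ on $G'$, so the same two bounds hold for $G'$ and $e'$.

By the Cauchy--Schwarz inequality, each of these four integrals is at most $2\sqrt{\delta_k}/n_k$. Subtracting them from \eqref{E:G}, we get
\[
\Prob(x\in A,\ T^ex\in B)+\Prob(x\in A,\ T^{e'}x\in B)\ge\frac\gamma{8n_k}.
\]
Letting $M\to\infty$ in \eqref{E:upper} yields $\nu(A\times B)\ge\gamma/(32n_k)>0$.
\end{proof}

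\begin{lemma}\label{L:nograph}
If $|m_s|\to\infty$ and $\Delta_{m_s}\to\nu$, then $\nu$ gives measure $0$ to the graph of every power of $T$.
\end{lemma}

\begin{proof}
Let $E_k$ be the set of pairs $x,y\in X_k$ with $i_k(x)=i_k(y)$. It is a finite union of rectangles. Suppose $|m|\ge h_k$ and $(x,T^mx)\in E_k$. Apart from a null set of $x$, the indices of $x$ and $T^mx$ differ at some stage $l>k$, since otherwise $m=d_k(x,T^mx)$. At the least such $l$, the event of Lemma~\ref{L:rare}(2) occurs. So $\Delta_m(E_k)\le14/n_k$, and hence $\nu(E_k)\le14/n_k$. On the other hand, for each fixed $p$ and almost every $x$, the pair $(x,T^px)$ lies in $E_k$ for all large $k$. The lemma follows from Fatou's lemma.
\end{proof}

\begin{proposition}\label{P:light}
The transformation $T$ is lightly mixing, and hence measurably sensitive.
\end{proposition}

\begin{proof}
Suppose $\mu(A)\mu(B)>0$ and $\mu(A\cap T^{-m_s}B)\to0$ for some $m_s\to\infty$. Passing to a subsequence, let $\Delta_{m_s}\to\nu$. Then $\nu(A\times B)=0$. By Lemma~\ref{L:nograph}, almost no ergodic component of $\nu$ is an off-diagonal. By Proposition~\ref{P:positive}, almost every component gives positive measure to $A\times B$, a contradiction. Measurable sensitivity now follows from \cite[Proposition 2.2]{JKLSS}.
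\end{proof}

\section{Nontrivial Self-Joinings}\label{S:5}

It remains to show that the joinings described in Proposition~\ref{P:kinds} exist. For an integer $q\ge1$, call a self-joining \textbf{$q$-marked} if almost surely
\[
d_{l+1}\in\{q\,g_{l,t}:t<n_l\}\qquad\text{for all large }l.
\]
Call a joining of three copies of $T$, with coordinates $(x,y_1,y_2)$, $q$-marked if both pairs $(x,y_1)$ and $(x,y_2)$ have this property and $y_1\ne y_2$ almost surely.

\begin{lemma}\label{L:exist}
Every limit point of the sequence $(\Delta_{qg_{l,0}})_l$ is $q$-marked.
\end{lemma}

\begin{proof}
Let $n_k>q$ and $l>k$. Let $x$ have law $\mu_{k+1}$, and consider the descent of $(x,qg_{l,0})$ from $C_{l+1}$. Suppose $e_{j+1}=q\,g_{j,t}$ with $t<n_j$. Then step $j$ fails with conditional probability $q/n_j$. If it succeeds, then $e_j=q\,g_{j-1,t'}$ with $t'$ uniform on $[0,n_{j-1}]$. So with probability at least $1-(q+2)/n_k$, all steps down to $k+1$ succeed and $e_{k+1}=q\,g_{k,t}$ for some $t<n_k$.

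The conditions $x\in X_{k+1}$ and $u_{k+1}(x)+e_{k+1}\in[0,h_{k+1})$ each cost at most $1/n_k$. By Lemma~\ref{L:descent}(1),
\[
\Delta_{qg_{l,0}}\bigl(d_{k+1}\in\{q\,g_{k,t}:t<n_k\}\bigr)\ge1-(q+4)/n_k.
\]
The event is a finite union of rectangles, so the bound passes to any limit point. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{lemma}\label{L:unique}
For each $q$, there is at most one $q$-marked joining of two copies of $T$, and at most one of three copies. Such a joining is ergodic.
\end{lemma}

\begin{proof}
We treat three copies; for two, omit $y_2$. Since the levels separate points, with probability $1-o(1)$ we have
\[
d_{l+1}(x,y_1)=q\,g_{l,t_1},\qquad d_{l+1}(x,y_2)=q\,g_{l,t_2},
\]
with $t_1\neq t_2$ both smaller than $n_l$. Condition on $t_1$ and $t_2$. By Lemma~\ref{L:uniform}, the law of $u_{l+1}(x)$ is close to uniform. So with probability $1-o(1)$, step $l$ succeeds for both displacements, and Lemma~\ref{L:descent}(1) gives
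\[
d_l(x,y_s)=q\,g_{l-1,\varphi_l^x(t_s)}\qquad(s=1,2).
\]
The joint law of $\varphi_l^x(t_1)$ and $\varphi_l^x(t_2)$ is close to that of two independent uniform variables, whatever $t_1\ne t_2$ are.

By Lemma~\ref{L:uniform} again, the law of $(u_l(x),u_l(y_1),u_l(y_2))$ is close to a law that does not depend on the joining. Letting $l\to\infty$, we see that the measure of every product of three levels is determined. This proves uniqueness. Almost every ergodic component of a $q$-marked joining is $q$-marked, so uniqueness implies ergodicity.
\end{proof}

Recall that an ergodic self-joining $\nu$ is \textbf{relatively weakly mixing} over the first coordinate if the measure $\int\delta_x\times\nu_x\times\nu_x\,d\mu(x)$ is ergodic for $T\times T\times T$.

\begin{theorem}\label{T:main}
There is a rank-one transformation $T$ of a nonatomic probability space with the following properties.
\begin{enumerate}
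\item $T$ is lightly mixing, and hence measurably sensitive and mildly mixing.
\item Every ergodic self-joining of $T$ other than an off-diagonal is positive.
\item $T$ has ergodic self-joinings $\nu_1,\nu_2,\dots$, none of which is $\mu\times\mu$ or an off-diagonal, and no one of which is the image of another under a map $\mathrm{id}\times T^m$.
\item Each $\nu_q$ is a limit of off-diagonals, has nonatomic conditional measures, and is relatively weakly mixing over the first coordinate.
\end{enumerate}
In particular, $T$ does not have minimal self-joinings.
\end{theorem}

\begin{proof}
Parts (1) and (2) are Propositions~\ref{P:light} and \ref{P:positive}. By Lemmas~\ref{L:exist} and \ref{L:unique}, the sequence $\Delta_{qg_{l,0}}$ converges to an ergodic $q$-marked self-joining $\nu_q$. It is not an off-diagonal, because $d_l\to\infty$ almost surely. It is not $\mu\times\mu$, because $\mu\times\mu$ gives probability at most $n_l/h_{l+1}\to0$ to the event $d_{l+1}\in\{q\,g_{l,t}:t<n_l\}$.

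Suppose $\mathrm{id}\times T^m$ takes $\nu_q$ to $\nu_{q'}$. Then for every large $l$ there are $t,t'$ with $q\,b_l^tH_l+m=q'b_l^{t'}H_l$. Once $H_l>|m|$ and $b_l>\max(q,q')$, this forces $m=0$ and $q=q'$. This proves (3).

By (2) and Proposition~\ref{P:atoms}, the conditional measures $(\nu_q)_x$ are nonatomic. So $y_1\ne y_2$ almost surely for the joining $\int\delta_x\times(\nu_q)_x\times(\nu_q)_x\,d\mu(x)$. This joining is therefore $q$-marked, and it is ergodic by Lemma~\ref{L:unique}. This proves (4).
\end{proof}

Two familiar consequences of minimal self-joinings still hold for $T$. They follow from King's theorem \cite{K86}, and also directly from part (2).

\begin{corollary}
There is a measurably sensitive rank-one transformation that is prime and commutes only with its powers, but has an ergodic self-joining that is neither product measure nor a finite-to-one extension of its first coordinate.
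\end{corollary}

\begin{proof}
The last assertion follows from parts (3) and (4) of Theorem~\ref{T:main}. If $S$ commutes with $T$, the joining carried by the graph of $S$ is ergodic. It is not positive by Proposition~\ref{P:atoms}, so it is an off-diagonal and $S$ is a power of $T$.

Suppose a factor contains a set $A$ with $0<\mu(A)<1$. The relatively independent self-joining over this factor vanishes on $A\times A^c$. So almost all of its ergodic components are off-diagonals $\Delta_m$ with $T^{-m}A=A$, and light mixing forces $m=0$. The joining is thus the diagonal, and the factor is the whole system.
\end{proof}

\end{document}
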